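\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gap}{\operatorname{Gap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{The Support Complexity of Correlated Equilibria at Every Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
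\maketitle

\begin{abstract}
We determine how many pure action profiles an $\eps$-correlated equilibrium of an
$N\times N$ game needs in the worst case, for every $\eps$ between zero and a universal
constant. The answer is
\[
 \Theta\left(\min\left\{N^2,\ \frac{\log^2(2+N\eps^2)}{\eps^4}\right\}\right).
\]
Soleymani, Jaillet, Farina and Rafiey recently found the worst-case equilibrium gap of
distributions on $k\le N^{1/2}$ profiles. We show that this gap has order
$\min\{1,\sqrt{\log(eN^2/k)}/k^{1/4}\}$ for all $k\le(1-\eta)N^2$ and every fixed
$\eta>0$. In the remaining range, where only $t$ profiles are omitted, it is
$t^{3/4}/N^2$ up to logarithmic factors. The lower bounds hold for zero-sum games. We also
obtain the tight support bound for every fixed number of players, and for every fixed
number of actions.
\end{abstract}

\section{Introduction}

In a correlated equilibrium (CE) \cite{Aum}, a mediator draws an action profile and
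privately tells each player its own action, and no player gains by reacting to the
recommendation with a different action. The size of the mediator's lottery is a basic
measure of how complicated the equilibrium is. An exact CE of an $N\times N$ game may be
spread over all $N^2$ profiles, whereas polylogarithmically many profiles suffice for any
constant error. This paper answers the question that connects the two extremes:
\emph{how does the worst-case support of an $\eps$-correlated equilibrium grow as $\eps$
decreases to zero?}

Most known upper bounds come from sampling. Alth\"ofer \cite{Alt} and Lipton and Young
\cite{LY} sampled approximate minimax strategies with $O(\log N/\eps^2)$ actions, and
Lipton, Markakis and Mehta \cite{LMM} did the same for Nash equilibria. Babichenko, Barman
and Peretz \cite{BBP} proved that every game with $n$ players and $N$ actions has an
$\eps$-CE on $O(\log N\log(nN)/\eps^4)$ profiles. Throughout, sparsity means the number of
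pure profiles. Mixtures of few product distributions, studied in \cite{CDFGP}, are a
different notion.

Let $G_N(k)$ be the smallest $\eps$ such that every $N\times N$ game with payoffs in
$[0,1]$ has an $\eps$-CE on at most $k$ profiles. Soleymani, Jaillet, Farina and Rafiey
\cite{SJFR} proved that
\[
 G_N(k)=\Theta\bigl(\min\{1,\sqrt{\log N}/k^{1/4}\}\bigr)\qquad\text{for }k\le N^{1/2}.
\]
Hence the bound of \cite{BBP} is tight for two players when
$\eps\ge C\sqrt{\log N}\,N^{-1/8}$. Their theorem does not cover $N^{1/2}<k\le N^2$, and
its formula is not valid in all of that range. Our main result gives the correct one. Put
\[
 \varphi_N(k)=\min\left\{1,\frac{\sqrt{\log(eN^2/k)}}{k^{1/4}}\right\}.
\]

\begin{theorem}\label{thm:main}
There is a universal constant $C$ such that $G_N(k)\le C\varphi_N(k)$ for all
$1\le k\le N^2$. For every $\eta\in(0,1)$ there are $c_\eta>0$ and $N_\eta$ such that
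\[
 G_N(k)\ge c_\eta\,\varphi_N(k)\qquad\text{for all $N\ge N_\eta$ and }1\le k\le(1-\eta)N^2.
\]
The lower bound is attained by constant-sum games.
\end{theorem}

The range cannot be enlarged, because the gap follows another law when $k=(1-o(1))N^2$.

\begin{theorem}\label{thm:top}
There are universal constants $c,C>0$ such that, for all large $N$ and $1\le t\le N^2/2$,
\[
 \frac{c}{\log^4N}\cdot\frac{t^{3/4}}{N^2}\ \le\ G_N(N^2-t)\ \le\
 C\sqrt{\log(eN^2/t)}\cdot\frac{t^{3/4}}{N^2}.
\]
The lower bound is attained by one constant-sum game for all $t$.
\end{theorem}

Let $S_{n,N}(\eps)$ be the smallest $k$ such that every game with $n$ players and $N$
actions has an $\eps$-CE on at most $k$ profiles. Write
\[
 \sigma(N,\eps)=\min\left\{N,\frac{\log(2+N\eps^2)}{\eps^2}\right\},\qquad\sigma(N,0)=N.
\]

\begin{corollary}\label{cor:support}
There are universal constants $c,C,\eps_0>0$ such that, for all $N\ge2$ and
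$0\le\eps\le\eps_0$,
\[
 c\,\sigma(N,\eps)^2\le S_{2,N}(\eps)\le C\,\sigma(N,\eps)^2 .
\]
Moreover, $S_{2,N}(\eps_N)=(1-o(1))N^2$ if and only if $\eps_N=o(N^{-1/2})$.
\end{corollary}

Thus, at every accuracy, correlation saves at most a constant factor in the worst case over
the product of two sparse mixed strategies. The sampling bound $\log^2N/\eps^4$ stops being
tight when $\eps\le N^{-1/2+o(1)}$.

The same methods apply to more players. Arieli and Babichenko \cite{AB} showed that
two-action games can require support $\Omega(\log n)$. Balko and \v{C}\'i\v{z}ek obtained
$\Omega(\log n/(\eps^2\log(1/\eps)))$ for uniform distributions on multisets of profiles;
see \cite{Bol}. We remove the factor $\log(1/\eps)$, allow arbitrary weights, and cover all
$n$ and all small $\eps$.

\begin{theorem}\label{thm:many}
There are universal constants $c,C,\eps_0>0$ with the following property. Let $n,N\ge2$
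and $0<\eps\le\eps_0$, and put $\Lambda=\log(2+nN\eps^2)$ and $m=\min\{N,\Lambda/\eps^2\}$.
Then
\[
 c\bigl(\sigma(N,\eps)^2+\sigma(n,\eps)\bigr)\le S_{n,N}(\eps)\le
 C\min\left\{nN^2,\ \frac{m\min\{\Lambda,\log N\}+\Lambda}{\eps^2}\right\}.
\]
In particular:
\begin{enumerate}
\item[(i)] $S_{n,N}(\eps)=\Theta_r(\sigma(N,\eps)^2)$ if $n\le(2+N\eps^2)^r$, which covers
every fixed $n$;
\item[(ii)] $S_{n,N}(\eps)=\Theta_N(\sigma(n,\eps))$ for every fixed $N$;
\item[(iii)] $S_{n,N}(\eps)=\Theta(\sigma(n,\eps))$ if $n\eps^2\ge N^N$.
\end{enumerate}
\end{theorem}

Two questions remain open. We do not determine the logarithmic factors in
Theorem~\ref{thm:top}. Also, the bounds in Theorem~\ref{thm:many} do not match in general.
For constant $\eps$, with $n$ between the ranges (i) and (iii), we do not know whether the
term $\log N\log n$ is necessary. Section~\ref{sec:overview} states the ingredients and
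derives the main results from them. Section~\ref{sec:proofs} proves the ingredients.

\section{Preliminaries and Notation}

Logarithms are natural. The letters $c,C$ denote positive universal constants whose values
may vary. We write $\Delta(\Omega)$ for the distributions on $\Omega$, and $\mu_{i,*}$,
$\mu_{*,j}$ for the rows and columns of a matrix $\mu$. The operator norm is $\norm{\cdot}$,
and $P=I-\one\one^\top/N$. We use twice the elementary estimate
\begin{equation}\label{eq:invert}
 \log\frac{eN}{\sigma(N,\eps)}\ge c\log(2+N\eps^2).
\end{equation}

\paragraph{Approximate Correlated Equilibrium}
A game $G$ has payoffs $u_1,\dots,u_n:[N]^n\to[0,1]$. The gap of $\mu\in\Delta([N]^n)$ is
\[
 \Gap_G(\mu)=\max_{i\in[n]}\ \max_{f:[N]\to[N]}\
 \E_{a\sim\mu}\bigl[u_i(f(a_i),a_{-i})-u_i(a)\bigr],
\]
and $\mu$ is an $\eps$-CE if its gap is at most $\eps$. The quantity $S_{n,N}(\eps)$ is
nondecreasing in $n$ and $N$, since one can add dummy players and duplicate actions. Suppose
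that $x$ is a Nash equilibrium and that the mixed profile $y$ satisfies
\begin{equation}\label{eq:nash}
 \supp y_i\subseteq\supp x_i,\qquad
 |u_i(r,y_{-i})-u_i(r,x_{-i})|\le\rho\qquad(i\in[n],\ r\in[N]).
\end{equation}
Then each action in $\supp y_i$ is within $2\rho$ of a best response to $y_{-i}$. So the
product distribution of $y$ has gap at most $2\rho$.

\paragraph{Constant-Sum Games}
For $A\in[-1,1]^{N\times N}$, let $G_A$ be the game with payoff matrices
$(\one\one^\top\pm A)/2$, and let $F_A(z)=\max_r(Az)_r$. As in \cite{SJFR}, we average the
two players' regrets. Their realized payoffs cancel, which gives
\begin{equation}\label{eq:cancel}
 \Gap_{G_A}(\mu)\ge\frac14\Bigl(\sum_iF_A(\mu_{i,*})+\sum_jF_{-A^\top}(\mu_{*,j})\Bigr).
\end{equation}

\paragraph{The Interpolation Scale}
Let $z_1^*\ge z_2^*\ge\cdots$ be the absolute values of the coordinates of $z$, in order.
For an integer $p\ge1$ put
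$\kappa_p(z)=\sum_{\ell\le p}z^*_\ell+\sqrt p\,(\sum_{\ell>p}(z_\ell^*)^2)^{1/2}$.
This is nondecreasing in each $|z_i|$. We have
\begin{equation}\label{eq:kappa}
 \kappa_p(z)\ge\norm z_2,\qquad
 \kappa_p(z)\ge\min\{1,\sqrt{p/k}\}\,\norm z_1\quad\text{if }|\supp z|\le k,
\end{equation}
the second by Cauchy--Schwarz. We take three inequalities from \cite{SJFR}. The first is a
form of Montgomery-Smith's tail bound \cite{MS}; it is stated there for nonnegative $z$,
which is enough by symmetry. The third is Blei's inequality combined with AM--GM.

\begin{lemma}[\cite{SJFR}]\label{lem:source}
There are universal constants $0<c_*\le1\le C_*$ and $p_0\ge1$ such that the following hold.
\begin{enumerate}
\item[(a)] For $p\ge p_0$, any real vector $z$ and independent uniform signs $\xi_i$,
$\Prb[\sum_i\xi_iz_i\ge c_*\kappa_p(z)]\ge e^{-C_*p}$.
\item[(b)] For $p\ge1$ and $\mu\in\Delta([N]^2)$ with $|\supp\mu|\le k$,
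\[
 \sum_i\kappa_p(\mu_{i,*})+\sum_j\kappa_p(\mu_{*,j})\ge\min\{1/2,\sqrt p/k^{1/4}\}.
\]
\item[(c)] For every nonnegative matrix $B$,
$\sum_i\norm{B_{i,*}}_2+\sum_j\norm{B_{*,j}}_2\ge2(\sum_{i,j}B_{ij}^{4/3})^{3/4}$.
\end{enumerate}
\end{lemma}

\section{Proof Sketch and Technical Overview}\label{sec:overview}

The argument of \cite{SJFR} shows that a random sign matrix satisfies
$F_A(z)\ge c\kappa_p(z)$ for all sparse nonnegative $z$, and applies this to the rows and
columns of $\mu$. Once $k\ge N$, a row of $\mu$ can have full support, and the inequality is
no longer available. We replace it by an inequality that holds for all vectors, which is
enough for $k\le cN^2$. For larger $k$ we change the game and argue about the zeros of $\mu$
instead of its support. The upper bounds replace sampling by discrepancy minimization.

\subsection{Norming Vectors of Arbitrary Support}\label{sec:norming}

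The first tool turns a tail bound for one vector into a statement about a whole family. It
is an instance of Mendelson's small-ball method \cite{Men}, and it takes the place of the
covering argument in \cite{SJFR}.

\begin{lemma}\label{lem:smallball}
Let $X_1,\dots,X_M$ be i.i.d.\ random vectors in $[-1,1]^D$ with $D\le M$, and let
$\theta,q>0$. Suppose that every $z$ in a set $Z\subseteq\R^D$ satisfies
\[
 \Prb[\ip{X_1}{z}\ge2\theta]\ge q\qquad\text{and}\qquad
 \norm z_{4/3}\le\theta qM^{1/4}/12 .
\]
Then, with probability at least $1-e^{-q^2M/2}$, we have $\max_r\ip{X_r}{z}>\theta$ for all
$z\in Z$.
\end{lemma}

For sign matrices, the lemma removes the sparsity hypothesis at the price of an additive
error.

\begin{theorem}[Norming without sparsity]\label{thm:norming}
Let $N$ be large and let $A$ be a uniformly random $N\times N$ sign matrix. With probability
at least $1-e^{-c\sqrt N}$, for all integers $p_0\le p\le(\log N)/(4C_*)$ and all
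$z\in\R^N$,
\[
 \min\{F_A(z),F_{-A^\top}(z)\}\ge\frac{c_*}{2}\kappa_p(z)-\frac{Ce^{2C_*p}}{\sqrt N}\norm z_1 .
\]
\end{theorem}

The error is linear in $\norm z_1$. Its sum over the rows and columns of a distribution
therefore does not depend on how the support is arranged.

\subsection{The Cost of Omitting Profiles}\label{sec:sensitive}

If all row and column sums of $A$ vanish, then the uniform distribution is an exact CE of
$G_A$. We want it to be expensive to push any coordinates of a mixed strategy close to zero.

\begin{definition}
Let $0<\delta\le1/2$. A matrix $A\in[-1,1]^{N\times N}$ with zero row and column sums is
\emph{$(\gamma,\delta,u_0)$-sensitive} if
\[
 \min\{\norm{Az}_1,\norm{A^\top z}_1\}\ge\gamma\sqrt u
\]
whenever $u\ge u_0$ is an integer and $z\in\Delta([N])$ has $u$ coordinates that are at most
$\delta/N$.
\end{definition}

\begin{lemma}\label{lem:zeros}
Let $t>0$ and let $A$ be $(\gamma,\delta,t/(8N))$-sensitive. If $\mu\in\Delta([N]^2)$ has at
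least $t$ zero entries, then $\Gap_{G_A}(\mu)\ge\gamma\delta\,t^{3/4}/(24N^2)$.
\end{lemma}

The exponent $3/4$ comes from applying Blei's inequality to the pattern of zeros. Two random
constructions supply the matrices.

\begin{lemma}\label{lem:exist}
\begin{enumerate}
\item[(a)] For each $\beta\in(0,1/8]$ there are $\gamma,\delta>0$ such that a
$(\gamma,\delta,\beta N)$-sensitive matrix exists for all large $N$.
\item[(b)] A $(c/\log^3N,\ 1/(200\log N),\ 0)$-sensitive matrix exists for all large $N$.
\end{enumerate}
\end{lemma}

Part (a) centers a matrix with independent entries and uses a volume argument of the kind
familiar from Kashin's theorem \cite{Kas}. Part (b) uses a random orthogonal matrix. If
$\norm{Az}_1$ is small, then $z$ is close to a shifted Gaussian vector from a short list.
The smallest coordinates of a Gaussian vector are well spread out, so they cannot all be
near zero unless some of them are negative.

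\subsection{Sparsifying Product Distributions}\label{sec:sparsify}

Let $\Omega_1,\dots,\Omega_n$ be finite sets. For $f:\prod_j\Omega_j\to\R$ and
$y\in\prod_j\Delta(\Omega_j)$, let $f(y)$ and $\Var_y(f)$ be the mean and variance of $f$
under the product distribution.

\begin{lemma}\label{lem:sparsify}
Let $x\in\prod_j\Delta(\Omega_j)$, let $f_1,\dots,f_M$ be real functions on
$\prod_j\Omega_j$, and let $s\ge16$ be an integer. Put $\rho=60\sqrt{\log(2+nM/s)/s}$ and
\[
 K=\Bigl\{y\in\prod_j\Delta(\Omega_j):\ \supp y_j\subseteq\supp x_j\text{ for all }j,\
 |f_\ell(y)-f_\ell(x)|\le\rho\text{ for all }\ell\Bigr\}.
\]
If $\Var_y(f_\ell)\le1$ for all $y\in K$ and all $\ell$, then some $y\in K$ has
$|\supp y_j|\le s$ for every $j$.
\end{lemma}

For one factor and bounded functions, a bound of this order follows from the approximate
Carath\'eodory theorem of Reis and Rothvoss \cite{RR}, which refines sampling in the manner
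of Spencer \cite{Spe}. That case already gives the upper bound in Theorem~\ref{thm:main}.
For Theorem~\ref{thm:many} we need two further features: the errors of the $n$ factors do
not add up, and only variances are assumed bounded. The proof examines the second-order
condition at the minimizer of a potential. Related potentials appear in algorithms for
discrepancy \cite{LRR,PV}.

\subsection{Games with Many Players}\label{sec:many}

For the upper bound we follow the two steps of \cite{BBP}, which reduce first each player's
support and then the joint support. Both steps now use Lemma~\ref{lem:sparsify}.

\begin{proposition}\label{prop:upper}
For $0<\eps\le1$, and $\Lambda,m$ as in Theorem~\ref{thm:many},
$S_{n,N}(\eps)\le C\min\{m\Lambda,\ m\log N+\Lambda\}/\eps^2$.
\end{proposition}

For the lower bound we randomize the game of Arieli and Babichenko \cite{AB}, in which all
payoffs depend on a linear hash of the profile, and we apply Lemma~\ref{lem:smallball}.

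\begin{proposition}\label{prop:lower}
For $1\le k\le cn$ there is an $n$-player two-action game in which every distribution on at
most $k$ profiles has gap at least $c\min\{1,\sqrt{\log(en/k)/k}\}$.
\end{proposition}

With two actions, the gain of any swap is a sum of at most two gains of constant deviations.
So the proposition also holds for coarse correlated equilibria, with half the constant.

\subsection{Connecting the Pieces}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.} For $k<256$ we have $\varphi_N(k)\ge1/4$, and there is nothing to prove.
Otherwise apply Lemma~\ref{lem:sparsify} to a Nash equilibrium, with
$s=\lfloor\sqrt k\rfloor$ and the $2N$ functions $a\mapsto u_i(r,a_{-i})$. By
\eqref{eq:nash}, this gives a distribution on at most $k$ profiles with gap at most
$120\sqrt{\log(2+4N/s)/s}$. Since gaps never exceed $1$, the bound follows.

\emph{Lower bound for $k\le c_1N^2$,} where $c_1$ is a small universal constant. Take $A$
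from Theorem~\ref{thm:norming} and let $p=\lfloor\log(N^2/k)/(16C_*)\rfloor$. If $c_1$ is
small, then $p_0\le p\le(\log N)/(4C_*)$ and $p\ge c\log(eN^2/k)$. Also
\[
 e^{2C_*p}N^{-1/2}\le(k/N^2)^{1/8}k^{-1/4}\le c_1^{1/8}k^{-1/4}.
\]
For $|\supp\mu|\le k$, inequality \eqref{eq:cancel} and Lemma~\ref{lem:source}(b) give
\[
 4\Gap_{G_A}(\mu)\ge\frac{c_*}{2}\min\Bigl\{\frac12,\frac{\sqrt p}{k^{1/4}}\Bigr\}
 -2Cc_1^{1/8}k^{-1/4}.
\]
The first term is at least $c_*k^{-1/4}/4$. For small $c_1$ the second term is at most half
of the first, so the gap is at least $c\varphi_N(k)$.

\emph{Lower bound for $c_1N^2<k\le(1-\eta)N^2$.} Here $\varphi_N(k)\le CN^{-1/2}$, and $\mu$
has at least $t=\eta N^2$ zeros. Lemma~\ref{lem:exist}(a) with $\beta=\eta/8$ and
Lemma~\ref{lem:zeros} give a gap of at least $\gamma\delta\eta^{3/4}N^{-1/2}/24$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
The lower bound is Lemma~\ref{lem:exist}(b) combined with Lemma~\ref{lem:zeros}. For
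$t>N^2/32$ the upper bound follows from Theorem~\ref{thm:main}. So let $t\le N^2/32$ and
$u=\lceil\sqrt{2t}\,\rceil\le N/2$.

Let $(x,y)$ be a Nash equilibrium of the game with payoff matrices $U,V$. Let $I$ and $J$
index the $u$ smallest coordinates of $x$ and of $y$. Each of these coordinates is at most
$2/N$, and each of the two sets has mass at most $u/N$. By Spencer's theorem
(Lemma~\ref{lem:facts}(c)), there are vectors $v,w$ supported on $I,J$, with $v_i=\pm x_i$
on $I$ and $w_j=\pm y_j$ on $J$, such that
\[
 \norm{V^\top v}_\infty,\ \norm{Uw}_\infty\le C\sqrt{u\log(2N/u)}/N .
\]
Replacing $v$ by $-v$ if necessary, we have $v_iw_j=x_iy_j$ for at least half of the pairs
in $I\times J$. The matrix $\tilde\mu=xy^\top-vw^\top$ is then nonnegative, has at least
$u^2/2\ge t$ zeros, and has total mass at least $3/4$. The Nash condition gives
\[
 \ip{U_{r,*}-U_{i,*}}{\tilde\mu_{i,*}}\le2|v_i|\,\norm{Uw}_\infty\qquad\text{for all }i,r.
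\]
Sum over $i$, argue in the same way for columns, and normalize. The resulting gap is at most
$Cu^{3/2}\sqrt{\log(2N/u)}/N^2$, which is the claimed bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:support}]
The upper bound $N^2$ is trivial. For $\eps>0$, run the proof of the upper bound in
Theorem~\ref{thm:main} with $s=\lceil C\log(2+N\eps^2)/\eps^2\rceil$. Since $4N/s\le N\eps^2$,
this gives an $\eps$-CE on $s^2$ profiles.

For the lower bound, let $k=\lfloor\alpha\,\sigma(N,\eps)^2\rfloor$ for a small constant
$\alpha\le1/2$. We may assume that $k\ge1$ and that $N$ is large, since otherwise
$S_{2,N}(\eps)\ge1$ suffices. By \eqref{eq:invert},
$\varphi_N(k)\ge\min\{1,c\alpha^{-1/4}\eps\}$, and always $\varphi_N(k)>0$. For small $\alpha$
and $\eps_0$, Theorem~\ref{thm:main} with $\eta=1/2$ gives $G_N(k)>\eps$. Hence
$S_{2,N}(\eps)>k$.

If $\eps_N=o(N^{-1/2})$, then Theorem~\ref{thm:main} gives $S_{2,N}(\eps_N)>(1-\eta)N^2$ for
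every fixed $\eta$ and large $N$. If $\eps_N\sqrt N$ is bounded away from zero along a
subsequence, then Theorem~\ref{thm:top} allows us to omit a constant fraction of the
profiles along it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
The upper bound is Proposition~\ref{prop:upper}, together with the existence of an exact CE
on $O(nN^2)$ profiles \cite{GL}. The lower bound $c\,\sigma(N,\eps)^2$ follows from
Corollary~\ref{cor:support} by monotonicity. For the other term, take
$k=\lfloor\alpha\,\sigma(n,\eps)\rfloor$, which we may assume is positive. By
\eqref{eq:invert}, the gap in Proposition~\ref{prop:lower} is at least
$c\min\{1,\alpha^{-1/2}\eps\}$. This exceeds $\eps$ when $\alpha$ and $\eps_0$ are small.

In case (i), $\Lambda\le(r+1)\log(2+N\eps^2)$. If $N\eps^2\ge1$, the upper bound is at most
$C\Lambda^2/\eps^4=O_r(\sigma(N,\eps)^2)$. If $N\eps^2<1$, then $n\le3^r$ and we use $nN^2$.
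Case (ii) is immediate. In case (iii), both $m\log N$ and $\Lambda$ are
$O(\log(2+n\eps^2))$, and $\sigma(n,\eps)$ has order $\log(2+n\eps^2)/\eps^2$.
\end{proof}

\section{Detailed Proofs}\label{sec:proofs}

We first record the classical results that we use.

\begin{lemma}\label{lem:facts}
\begin{enumerate}
\item[(a)] \textup{\cite{Ver}} There is $C_0\ge1$ such that an $N\times N$ matrix with
independent mean-zero entries in $[-1,1]$ has norm at most $C_0\sqrt N$ with probability at
least $1-2e^{-N}$.
\item[(b)] \textup{\cite{Bal}} If the $\xi_j$ are independent and uniform on $[-1,1]$, and
$\norm v_2=1$, then $\sum_jv_j\xi_j$ has density at most $1$.
\item[(c)] \textup{\cite{Spe}} For $u\le N$ and $v_1,\dots,v_u\in[-1,1]^N$, some choice of
signs gives $\norm{\sum_j\pm v_j}_\infty\le C\sqrt{u\log(2N/u)}$.
\item[(d)] \textup{(Symmetrization and contraction \cite{LT}.)} Let $X_1,\dots,X_M$ be
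i.i.d.\ bounded random vectors, let $\xi_r$ be independent uniform signs, and let $\phi$ be
$L$-Lipschitz with $\phi(0)=0$. For any bounded set $Z$,
\[
 \E\sup_{z\in Z}\Bigl|\frac1M\sum_r\phi(\ip{X_r}{z})-\E\phi(\ip{X_1}{z})\Bigr|
 \le4L\,\E\sup_{z\in Z}\Bigl|\Bigl\langle\frac1M\sum_r\xi_rX_r,z\Bigr\rangle\Bigr|.
\]
\end{enumerate}
\end{lemma}

\subsection{Proofs for Section~\ref{sec:norming}}

\begin{proof}[Proof of Lemma~\ref{lem:smallball}]
Let $\phi$ equal $0$ on $(-\infty,\theta]$, equal $1$ on $[2\theta,\infty)$, and be linear
in between. Let $Y$ be the supremum on the left of Lemma~\ref{lem:facts}(d). Each coordinate
of $g=\frac1M\sum_r\xi_rX_r$ has fourth moment at most $3/M^2$, so
$\E\norm g_4\le(3/M)^{1/4}$. By H\"older's inequality,
\[
 \E Y\le\frac4\theta\cdot\frac{\theta qM^{1/4}}{12}\Bigl(\frac3M\Bigr)^{1/4}<\frac q2 .
\]
Changing one $X_r$ changes $Y$ by at most $1/M$. The bounded differences inequality thus
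gives $\Prb[Y\ge q]\le e^{-q^2M/2}$. Since $\E\phi(\ip{X_1}{z})\ge q$, the event $Y<q$
implies $\sum_r\phi(\ip{X_r}{z})>0$ for every $z\in Z$. Some $\ip{X_r}{z}$ then exceeds
$\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norming}]
Fix $p$. Put $\theta=c_*/2$, $q=e^{-C_*p}\ge N^{-1/4}$ and $R=(\theta q/12)^2\sqrt N$, and let
\[
 Z=\{z\in\R^N:\kappa_p(z)=1,\ \norm z_1\le R\}.
\]
For $z\in Z$ we have $\norm z_{4/3}\le\norm z_1^{1/2}\norm z_2^{1/2}\le\sqrt R$. By
Lemma~\ref{lem:source}(a), we may apply Lemma~\ref{lem:smallball} to the rows of $A$. Except
with probability $e^{-\sqrt N/2}$, homogeneity then gives $F_A(z)\ge\theta\kappa_p(z)$
whenever $\norm z_1\le R\kappa_p(z)$.

For the other vectors $z$, assume $\norm A\le C_0\sqrt N$ and bound the maximum by the
average:
\[
 F_A(z)\ge\frac{\one^\top Az}{N}\ge-C_0\norm z_2\ge-C_0\kappa_p(z)
 \ge\theta\kappa_p(z)-\frac{C_0+\theta}{R}\norm z_1 .
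\]
Here $(C_0+\theta)/R=Ce^{2C_*p}/\sqrt N$. The matrix $-A^\top$ has the same law as $A$. A
union bound over the two matrices, the $O(\log N)$ values of $p$, and the event in
Lemma~\ref{lem:facts}(a) completes the proof.
\end{proof}

\subsection{Proofs for Section~\ref{sec:sensitive}}

\begin{proof}[Proof of Lemma~\ref{lem:zeros}]
The coordinates of $Az$ sum to zero, so $F_A(z)\ge\norm{Az}_1/(2N)$. The same holds for
$-A^\top$. By \eqref{eq:cancel},
\begin{equation}\label{eq:l1}
 8N\Gap_{G_A}(\mu)\ge\sum_i\norm{A\mu_{i,*}}_1+\sum_j\norm{A^\top\mu_{*,j}}_1 .
\end{equation}
Call a row or column \emph{light} if its mass is at most $\delta/N$. Suppose that at least
$t/(8N)$ rows are light, and let $x=\sum_j\mu_{*,j}$ be the vector of row masses. The right
side of \eqref{eq:l1} is then at least
\[
 \norm{A^\top x}_1\ge\gamma\sqrt{t/(8N)}\ge\gamma t^{3/4}/(3N),
\]
because $t\le N^2$. This proves the claim. The same argument applies to columns.

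So assume that fewer than $t/(8N)$ rows and fewer than $t/(8N)$ columns are light. Discard
the zeros of $\mu$ that lie in a light row or column; there are at most $t/4$ of them. Also
discard those in a row or column of $\mu$ with fewer than $t/(8N)$ zeros; again there are at
most $t/4$. Let $B$ be the indicator matrix of the remaining zeros, which number at least
$t/2$.

If $B_{i,*}\ne0$, then $\mu_{i,*}$ has mass above $\delta/N$ and has at least
$\max\{t/(8N),\norm{B_{i,*}}_2^2\}$ zeros. Sensitivity, applied to the normalized row, gives
$\norm{A\mu_{i,*}}_1\ge\gamma\delta\norm{B_{i,*}}_2/N$. Columns are treated alike. By
Lemma~\ref{lem:source}(c), the right side of \eqref{eq:l1} is at least
$2\gamma\delta(t/2)^{3/4}/N\ge\gamma\delta t^{3/4}/N$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}(a)]
Let $B$ have independent entries uniform on $[-1,1]$, and put $A=PBP/4$. This matrix has
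entries in $[-1,1]$ and zero row and column sums. For $T\subseteq[N]$ with $|T|\ge\beta N$,
let $V_T=\{Pz:z|_T=0\}$. Then $\dim V_T\le(1-\beta)N$. By Cauchy--Schwarz,
$\norm{Pz}_2^2\ge\beta\norm z_2^2$ when $z|_T=0$.

Fix a small $\rho\in(0,1)$. For each $T$, fix a $(\rho/C_0)$-net of the unit sphere of $V_T$
with at most $(3C_0/\rho)^{(1-\beta)N}$ points. Suppose that $\norm B\le C_0\sqrt N$ and that
a unit vector $v\in V_T$ has $\norm{PBv}_1\le\rho N$. We have $PBv=Bv-\tau\one$ with
$|\tau|\le C_0$. Hence some net point $v'$ and some $\tau'\in\rho\mathbb Z\cap[-C_0,C_0]$
satisfy
\[
 \norm{Bv'-\tau'\one}_1\le3\rho N .
\]
For fixed $v'$, the vector $Bv'$ has density at most $1$ by Lemma~\ref{lem:facts}(b). The
displayed event therefore has probability at most the volume of the $\ell_1$ ball, which is
$(6\rho N)^N/N!\le(6e\rho)^N$. The union bound over $T,v',\tau'$ is at most
\[
 2^N(3C_0/\rho)^{(1-\beta)N+1}(6e\rho)^N\le(3C_0/\rho)(36eC_0\rho^\beta)^N .
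\]
This tends to zero for a suitable $\rho=\rho(\beta)$. Thus, with probability $1-o(1)$, we
have $\norm A\le C_0\sqrt N$, and
\[
 \norm{Az}_1\ge\tfrac14\rho\sqrt\beta\,N\norm z_2
 \quad\text{for all $z$ with at least $\beta N$ zero coordinates.}
\]
The same holds for $A^\top$.

Put $\gamma=\rho\sqrt\beta/16$ and $\delta=\gamma/C_0$. Let $z\in\Delta([N])$ have
$u\ge\beta N$ coordinates at most $\delta/N$, and let $z'$ be $z$ with these coordinates set
to zero. Then $\norm{z'}_2\ge1/(2\sqrt N)$ and $\norm{z-z'}_2\le\delta/\sqrt N$. So
$\norm{Az}_1\ge2\gamma\sqrt N-C_0\delta\sqrt N\ge\gamma\sqrt u$, and likewise for $A^\top$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exist}(b)]
Put $L=\log N$, $\delta=1/(200L)$ and $H=3\sqrt L$. Let $Q$ be a Haar-random orthogonal map
of $\one^\perp$, extended by $Q\one=0$. Then $Q^\top Q=P$, and $Q^\top$ has the same law as
$Q$. Let $\Gamma=\sqrt N\,Q^\top$. By concentration on the sphere, each entry of $\Gamma$
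exceeds $H$ in absolute value with probability at most $2N^{-4}$. So, with probability
$1-o(1)$, the matrix $A=\Gamma^\top/H$ has entries in $[-1,1]$. Its row and column sums are
zero.

\emph{Step 1: a fixed vector.} For $1\le u\le N$, call $w\in\R^N$ \emph{$u$-clustered} if all
its coordinates are at least $-1-\delta$ and at least $u$ of them are at most $-1+\delta$.
We claim that, for every fixed $\alpha\in\R^N$,
\begin{equation}\label{eq:cluster}
 \Prb[\Gamma\alpha\text{ is $u$-clustered}]\le5e^{-u}.
\end{equation}
We may assume $P\alpha\ne0$. Then $\Gamma\alpha$ has the law of $\zeta(g-\bar g\one)$, where
$g$ is a standard Gaussian vector, $\bar g$ is the mean of its coordinates, and $\zeta>0$ is
random. Let $g_{(1)}\le\dots\le g_{(N)}$ be the order statistics of $g$. Clustering implies
$\zeta(g_{(u)}-g_{(1)})\le2\delta$ and $\zeta(\bar g-g_{(u)})\ge1/2$. Hence
\[
 g_{(u)}-g_{(1)}\le4\delta(\bar g-g_{(u)}).
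\]
Except with probability $e^{-2N}+N^{-u}$, we have $\bar g\le2$ and $g_{(u)}\ge-2\sqrt L$. In
that case the right side is at most $h=16\delta\sqrt L\le1$.

Condition on $g_{(u)}=\tau\ge-2\sqrt L$. The $u-1$ smaller coordinates are independent
Gaussians conditioned to lie below $\tau$. The logarithmic derivative of the Gaussian
distribution function at $x$ is at most $1+\max\{0,-x\}$. So each of these coordinates lies
in $[\tau-h,\tau]$ with probability at most
\[
 h(1+2\sqrt L+h)\le64\delta L<1/e.
\]
The total probability is at most $e^{-2N}+N^{-u}+e^{-(u-1)}\le5e^{-u}$, which proves
\eqref{eq:cluster}.

\emph{Step 2: a short list of vectors.} Put $\rho_u=10^{-4}\sqrt u/L^{5/2}$ and
$m_u=\lceil4L\rho_u^2H^2/\delta^2\rceil$. Let $\mathcal N_u$ consist of all averages of $m_u$
vectors of the form $\pm\rho_ue_j$. For $u>L^4$ and large $N$,
\[
 \log|\mathcal N_u|\le m_u\log(2N)\le2Lm_u\le2L+0.03u\le u/4 .
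\]
By \eqref{eq:cluster}, with probability $1-o(1)$ there is no $u>L^4$ and no
$\alpha'\in\mathcal N_u$ for which $\Gamma\alpha'$ is $u$-clustered. Assume this event and
the bound on the entries of $\Gamma$.

\emph{Step 3: sensitivity.} Let $z\in\Delta([N])$ have $u\ge1$ coordinates at most
$\delta/N$, and put $\alpha=\sqrt N\,Qz$. Then $\Gamma\alpha=Nz-\one$ and
$\norm{Az}_1=\norm\alpha_1/H$. It suffices to show that $\norm\alpha_1>\rho_u$.

Some coordinate of $\Gamma\alpha$ is at most $-1/2$, so $\norm\alpha_1\ge1/(2H)$. This
settles the case $u\le L^4$. Now let $u>L^4$ and suppose that $\norm\alpha_1\le\rho_u$. We
use Maurey's sampling argument. Write $\alpha$ as a convex combination of the vectors
$\pm\rho_ue_j$, and let $\alpha'$ be the average of $m_u$ independent draws from this
combination. By Hoeffding's inequality,
\[
 \Prb\bigl[\norm{\Gamma(\alpha'-\alpha)}_\infty>\delta\bigr]
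 \le2N\exp\Bigl(-\frac{m_u\delta^2}{2\rho_u^2H^2}\Bigr)\le\frac2N<1 .
\]
So some $\alpha'\in\mathcal N_u$ has $\norm{\Gamma\alpha'-(Nz-\one)}_\infty\le\delta$. Since
$z\ge0$, the vector $\Gamma\alpha'$ is $u$-clustered, a contradiction.

Thus $\norm{Az}_1\ge\rho_u/H=c\sqrt u/L^3$. By symmetry, the same holds for $A^\top$ with
probability $1-o(1)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:sparsify}}

\begin{proof}[Proof of Lemma~\ref{lem:sparsify}]
Put $b=\log(2+nM/s)$ and $\lambda=\sqrt{bs}/10$, so that $\lambda\rho=6b$. Define
\[
 h(y_j)=\sum_a\sqrt{y_j(a)},\qquad\psi(h)=\frac{bh}{h+\sqrt s}\in[0,b],\qquad
 J(y)=\{j:|\supp y_j|>s\},
\]
\[
 W(y)=\sum_{j\in J(y)}e^{\psi(h(y_j))},\qquad
 \Phi(y)=\sum_{\ell=1}^M\cosh\bigl(\lambda(f_\ell(y)-f_\ell(x))\bigr).
\]
The condition $|\supp y_j|>s$ is open, so $W\Phi$ is lower semicontinuous. Let $y$ minimize
it over the compact set $K$, which contains $x$. Suppose for a contradiction that
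$J(y)\ne\emptyset$.

\emph{Few constraints are tight.} Since $W(y)\ge1$, we have
$\Phi(y)\le W(x)\Phi(x)\le ne^bM\le se^{2b}$. Let $T$ be the set of $\ell$ with
$|f_\ell(y)-f_\ell(x)|=\rho$. Each $\ell\in T$ contributes at least $e^{6b}/2$ to $\Phi(y)$.
Hence $|T|\le2se^{-4b}\le s/8$.

\emph{Many perturbations are feasible.} Fix $j\in J(y)$ and let $m=|\supp y_j|>s$. The set
$I=\{a:0<y_j(a)\le2/m\}$ has at least $m/2$ elements. Define $v_\ell\in\R^I$ by
\[
 v_\ell(a)=\sqrt{y_j(a)}\,\bigl(f_\ell(a,y_{-j})-f_\ell(y)\bigr).
\]
Let $V$ be the space of $g\in\R^I$ with
\[
 \sum_a\sqrt{y_j(a)}\,g_a=0,\qquad\sum_ag_a=0,\qquad\ip{v_\ell}{g}=0\quad(\ell\in T).
\]
Then $\dim V\ge m/2-2-s/8\ge m/4$. For $g\in V$, add $\tau\sqrt{y_j(a)}\,g_a$ to $y_j(a)$ for
each $a\in I$. This changes $f_\ell(y)$ by exactly $\tau\ip{v_\ell}{g}$. For small $|\tau|$
the new point lies in $K$ and has the same supports. By minimality,
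$(\log W+\log\Phi)''\ge0$ at $\tau=0$.

\emph{The second-order condition.} At $\tau=0$, the function $h=h(y_j)$ satisfies
\[
 h'=\frac12\sum_ag_a=0,\qquad
 h''=-\frac14\sum_a\frac{g_a^2}{\sqrt{y_j(a)}}\le-\frac14\sqrt{\frac m2}\,\norm g_2^2 .
\]
Since $h\le\sqrt m$ and $s<m$, we have $\psi'(h)\ge b\sqrt s/(4m)$. Let
$q_j=e^{\psi(h(y_j))}/W(y)$, and let $w_\ell$ be the $\ell$-th term of $\Phi(y)$ divided by
$\Phi(y)$. Then $(\log W)''=q_j\psi'(h)h''$, and
$(\log\Phi)''\le\Phi''/\Phi=\lambda^2\sum_\ell w_\ell\ip{v_\ell}{g}^2$. Therefore
\[
 \frac{q_jb}{16\sqrt2}\sqrt{\frac sm}\,\norm g_2^2\le\lambda^2\sum_\ell w_\ell\ip{v_\ell}{g}^2
 \qquad\text{for all }g\in V.
\]
Summing over an orthonormal basis of $V$, and using $m>s$, gives
\begin{equation}\label{eq:trace}
 \frac{q_jbs}{64\sqrt2}\le\lambda^2\sum_\ell w_\ell\norm{v_\ell}_2^2
 \le\lambda^2\sum_\ell w_\ell\Var_{a\sim y_j}f_\ell(a,y_{-j}).
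\end{equation}

Under the product distribution $y$, the functions $\E[f_\ell\mid a_j]-f_\ell(y)$, for
$j\in[n]$, are projections of $f_\ell-f_\ell(y)$ onto mutually orthogonal subspaces. Hence
\[
 \sum_j\Var_{a\sim y_j}f_\ell(a,y_{-j})\le\Var_y(f_\ell)\le1.
\]
Both $(q_j)_{j\in J(y)}$ and $(w_\ell)$ sum to one. So summing \eqref{eq:trace} over
$j\in J(y)$ gives $bs/(64\sqrt2)\le\lambda^2=bs/100$, which is false.
\end{proof}

\subsection{Proofs for Section~\ref{sec:many}}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $s=\min\{N,\lceil C\Lambda/\eps^2\rceil\}$ for a large constant $C$, so that $s=O(m)$. We
first find an $(\eps/2)$-CE $\nu$ in which each player $i$ uses a set $T_i$ of at most $s$
actions. If $s=N$, any Nash equilibrium will do. Otherwise apply Lemma~\ref{lem:sparsify} to
a Nash equilibrium and the $nN$ functions $a\mapsto u_i(r,a_{-i})$. Since
$1/\eps^2\le s<N$, we have $n^2N/s\le(nN/s)^2\le(nN\eps^2)^2$. Thus
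$\rho\le60\sqrt{2\Lambda/s}\le\eps/4$, and \eqref{eq:nash} applies.

Now regard $\nu$ as a distribution on the single set $\prod_iT_i$. We apply
Lemma~\ref{lem:sparsify} with one factor and target support $k$, in two ways.

First, use the gains $u_i(f(a_i),a_{-i})-u_i(a)$ of all maps $f:T_i\to[N]$. There are at
most $nN^s$ of them, and they take values in $[-1,1]$. For
$k=\lceil C(s\log N+\Lambda)/\eps^2\rceil$ we have $\log(2+nN^s/k)\le s\log N+\Lambda$. So
$\rho\le\eps/2$, and we obtain an $\eps$-CE on $k$ profiles.

Second, let $p_{ij}=\nu(a_i=j)+1/s$ for $j\in T_i$. Use the at most $2nsN$ functions
\[
 \frac{\one[a_i=j]}{\sqrt{2p_{ij}}},\qquad
 \frac{\one[a_i=j]\,(u_i(r,a_{-i})-u_i(a))}{\sqrt{2p_{ij}}}
 \qquad(i\in[n],\ j\in T_i,\ r\in[N]).
\]
For $k=\lceil Cs\Lambda/\eps^2\rceil$ we have $\log(2+2nsN/k)\le\Lambda$, so
$\rho\le\eps/(4\sqrt s)$. Every $\mu\in K$ satisfies
$\mu(a_i=j)\le p_{ij}+\rho\sqrt{2p_{ij}}\le2p_{ij}$. All the functions therefore have second
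moment at most $1$ under every $\mu\in K$, as the lemma requires. For the resulting $\mu$,
the gain of any swap of player $i$ exceeds its value under $\nu$ by at most
\[
 \rho\sum_{j\in T_i}\sqrt{2p_{ij}}\le\rho\sqrt{2s\sum_jp_{ij}}\le2\rho\sqrt s\le\eps/2 .
\]
So $\mu$ is an $\eps$-CE on $k$ profiles.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Choose $d$ with $n/2<2^d\le n$. Independently for each player $j$, choose a uniform
$v_j\in\mathbb F_2^d$ and a uniform function $F_j:\mathbb F_2^d\to\{\pm1\}$. For
$a\in\{0,1\}^n$ put
\[
 h(a)=\sum_ja_jv_j,\qquad u_j(a)=\frac{1+F_j(h(a))}{2}.
\]
Let $\mu$ be supported on at most $k$ profiles, and let $z$ be the law of $h(a)$ under $\mu$.
Then $|\supp z|\le k$. By always switching to its other action, player $j$ gains
$\ip{X_j}{z}$, where $X_j(h)=(F_j(h+v_j)-F_j(h))/2$. The vectors $X_j$ are i.i.d.\ with
entries in $[-1,1]$.

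Put $p=\lfloor\log(n/k)/(8C_*)\rfloor$ and $\omega=\min\{1,\sqrt{p/k}\}$. Since $k\le cn$,
we may assume $p\ge p_0$ and $k\le2^d/8$. Fix any distribution $z$ on $\mathbb F_2^d$ with
$|\supp z|\le k$, and let $\lambda(z)=\max\{\norm z_2,\omega\}$. We have
\[
 \ip{X_1}{z}=\frac12\sum_hF_1(h)\tilde z(h),\qquad\text{where }\tilde z(h)=z(h+v_1)-z(h).
\]
Let $z'(h)=z(h)\one[h+v_1\notin\supp z]$, so that $|\tilde z|\ge z'$ coordinatewise. For
each $h$, the event $h+v_1\in\supp z$ has probability at most $1/8$. By Markov's inequality,
with probability at least $1/2$ over $v_1$ we have both $\norm{z'}_1\ge1/2$ and
$\norm{z'}_2^2\ge\norm z_2^2/2$. In that case \eqref{eq:kappa} gives
$\kappa_p(\tilde z)\ge\kappa_p(z')\ge\lambda(z)/2$. By Lemma~\ref{lem:source}(a),
\[
 \Prb\bigl[\ip{X_1}{z}\ge2\theta\lambda(z)\bigr]\ge q,\qquad\text{where }
 \theta=\frac{c_*}8,\quad q=\frac{e^{-C_*p}}2\ge\frac12\Bigl(\frac kn\Bigr)^{1/8}.
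\]
H\"older's inequality gives $\norm{z/\lambda(z)}_{4/3}\le k^{1/4}$. This is at most
$\theta qn^{1/4}/12$ when $k/n$ is small enough. Apply Lemma~\ref{lem:smallball} to the set
of all vectors $z/\lambda(z)$. With positive probability, every such $z$ has
$\max_j\ip{X_j}{z}>\theta\omega$. Since $p\ge c\log(en/k)$, this is the claimed gap.
\end{proof}

\end{document}
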